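\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\theo}{\mathfrak{R}}
\newcommand{\theoreals}{\mathfrak{R}_{0}}
\newcommand{\theoexp}{\mathfrak{R}_{\exp}}

\title{O-Minimal Invariants for Linear Loops: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invariant that avoids the halting set of a loop certifies that the loop
runs forever. Almagor, Chistikov, Ouaknine, and Worrell proved that, for a
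linear loop with a semi-algebraic halting set, one can decide whether an
o-minimal invariant of this kind exists, and if so compute a semi-algebraic
one. Assuming Schanuel's conjecture, they obtained the analogous result for
sets definable with real exponentiation. We give a short proof of both
results. The semi-algebraic invariants come from finitely many inequalities
between monomials, with no approximation of exponents and no use of Baker's
theorem. Completeness comes from one application of the Baire category theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the synthesis of invariants for loops of the form
\[
  x \leftarrow s;\quad \texttt{while}\ x\notin F\ \texttt{do}\ x\leftarrow Ax ,
\]
where $A\in\QQ^{d\times d}$, $s\in\QQ^d$, and $F\subseteq\RR^d$. Such a loop
runs forever exactly when its orbit $s,As,A^2s,\ldots$ misses the halting
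set~$F$.

The difficulty of testing this depends on the shape of $F$. For a single point,
Kannan and Lipton gave a polynomial-time algorithm~\cite{KL86}. Hyperplanes and
half-spaces lead to the Skolem and Positivity Problems; see~\cite{KKOW22} for a
survey, and~\cite{Bac26} for one of the recently announced solutions of the
former.

A different question is whether non-termination has a geometrically simple
certificate: a set that contains $s$, is mapped into itself by $A$, and misses
$F$. This can fail even for a loop that runs forever. For instance, if $A$ is a
plane rotation of infinite order, then every semi-algebraic invariant contains
the whole circle through $s$~\cite{FOOPW17}. Almagor, Chistikov, Ouaknine, and
Worrell~\cite{ACOW22} answered the question for a very wide class of
certificates, the \emph{o-minimal invariants}.

\paragraph{Main contributions.}
We give a simpler proof of the main theorem of~\cite{ACOW22}, in its full
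generality (Theorem~\ref{thm:main}). The theorem says that for semi-algebraic
$F$ one can decide whether some o-minimal invariant avoids $F$, and if so
compute a semi-algebraic one. Under Schanuel's conjecture the same holds with
`semi-algebraic' replaced, in both places, by `definable in the real
exponential field'.

An example shows how our invariants arise. Let $A=\mathrm{diag}(5,2)$ and
$s=(1,1)$, and let $F$ be the parabola $x_1=x_2^2+x_2$. The orbit lies on the
curve $(5^t,2^t)$, which is not semi-algebraic. However, the equation of $F$
involves only three monomials, and their quotients $x_2^2/x_1$, $x_2/x_1$, and
$1/x_2$ decrease under $A$ throughout the positive quadrant. Any upper bounds
on these quotients are therefore preserved. Taking as bounds their values at
$A^2s=(25,4)$ gives the invariant
\[
  \{(1,1),(5,2)\}\ \cup\ \{(x_1,x_2)\mid x_2\ge 4,\ 25x_2^2\le 16x_1\}.
\]
It avoids $F$, since $x_2^2+x_2\le\frac45x_1$ on its unbounded part.
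Section~\ref{sec:traps} shows that the same recipe works in general, once the
rotational part of $A$ has been set aside.

The closest earlier proofs are those of~\cite{ACOW22} and of its
continuous-time counterpart~\cite{AKOW20}, which follows the same route. We
keep their plan: replace the rotational part of the orbit by its closure, and
show that an o-minimal invariant must eventually do the same. The plan has two
substantial steps, and we shorten both.
\begin{enumerate}
\item To handle semi-algebraic $F$, the authors of~\cite{ACOW22} compare
  irrational exponents using Baker's theorem. They then build `fat cones', a
  five-parameter family in which exponents and logarithms are approximated
  subject to a second lattice of multiplicative relations. Separate lemmas show
  that suitable fat cones are semi-algebraic, stable, and disjoint from $F$.
  The one-parameter family~\eqref{eq:VN} and Theorem~\ref{thm:trap} replace all
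  of this, and yield the decision procedure as well as the invariant.
\item Theorem~\ref{thm:cone} is proved in~\cite{ACOW22} through three
  successive claims, using backward iteration, dimension theory, and piecewise
  continuity of definable functions. We obtain it from a single category
  argument, followed by the compactness step that also ends their proof.
\end{enumerate}
In addition, our parametrisation of the orbit is real by construction and
covers singular matrices without a preliminary reduction.

Several ingredients are borrowed. The separation of growth from rotation is
used in~\cite{ACOW22,AKOW20}, and Karimov~\cite{Kar25} develops it into a
general framework for this and related problems. He also evaluates formulas
along the sequence that we call $u(n)$. The set $U$ of
Section~\ref{sec:decide} is adapted from~\cite{ACOW22}. Ordering the terms
$n^b\mu^n$ by growth is standard in termination analysis~\cite{Tiw04,Bra06}.
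For point targets, Fijalkow et al.~\cite{FOOPW17} already form invariants by
bounding a monotone quantity by its value at a late point of the orbit. To our
knowledge, neither the sets~\eqref{eq:VN} nor the category argument has been
used for this theorem before.

\section{Preliminaries and Definitions}
\label{sec:prelim}

Let $\theoreals$ be the ordered field of real numbers and $\theoexp$ its
expansion by the exponential function. For an expansion $\theo$ of
$\theoreals$, a set or function is \emph{$\theo$-definable} if it is described
by a first-order formula of $\theo$ without parameters. Algorithms receive and
return sets as such formulas. \emph{Semi-algebraic} means
$\theoreals$-definable. Real algebraic numbers are definable, so we use them
freely as constants, and we identify $\CC$ with $\RR^2$. The structure $\theo$
is \emph{o-minimal} if each subset of $\RR$ definable in it with real
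parameters is a finite union of points and intervals.

We use three classical facts from model theory.
\begin{enumerate}
\item[(F1)] The theory of $\theoreals$ is decidable and has effective
  quantifier elimination~\cite{Tar51}.
\item[(F2)] The structure $\theoexp$ is o-minimal~\cite{Wil96}. If Schanuel's
  conjecture holds, its theory is decidable~\cite{MW96}.
\item[(F3)] In an o-minimal structure, each definable subset of $\RR^n$ is a
  finite union of cells, and each cell is the intersection of a closed set with
  an open set~\cite[Chapter~3, \S2]{vdD98}.
\end{enumerate}

\begin{lemma}
\label{lem:baire}
If a non-empty compact set $K\subseteq\RR^n$ is the union of countably many
sets definable in an o-minimal structure, then one of them has non-empty
interior in $K$.
\end{lemma}

\begin{proof}
By (F3) we may assume that each of the sets has the form $C\cap W$, with $C$
closed and $W$ open. By the Baire category theorem, the closure of one of them
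contains a non-empty open subset $O$ of $K$. Then $O$ lies in $C$ and meets
$W$. So $O\cap W$ is a non-empty open subset of $K$ inside $C\cap W$.
\end{proof}

From now on fix $A\in\QQ^{d\times d}$ and $s\in\QQ^d$, with $d\ge1$. An
\emph{invariant} is a set $\Inv\subseteq\RR^d$ with $s\in\Inv$ and
$A\Inv\subseteq\Inv$. It \emph{avoids} $F$ if $\Inv\cap F=\emptyset$. As
in~\cite{ACOW22}, it is \emph{o-minimal} if it is definable in some o-minimal
expansion of $\theoexp$. By (F2), this includes all invariants definable in
$\theoreals$ or $\theoexp$.

\section{From the Orbit to a Curve and a Torus}
\label{sec:param}

Let $\lambda_1,\ldots,\lambda_k$ be the distinct non-zero eigenvalues of $A$
(possibly $k=0$). Put $\rho_i=|\lambda_i|$ and $\xi_i=\lambda_i/\rho_i$, and
collect these algebraic numbers into tuples $\rho$ and $\xi$. Tuples are
multiplied coordinatewise. For $v\in\ZZ^k$ we write $z^v$ for the number
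$z_1^{v_1}\cdots z_k^{v_k}$.

\paragraph{Rotation.}
Let $L=\{v\in\ZZ^k\mid \xi^v=1\}$, and consider the compact group
\[
  \TT=\{z\in\CC^k \mid |z_1|=\cdots=|z_k|=1
        \text{ and } z^v=1 \text{ for all } v\in L\}.
\]
Kronecker's theorem says that the powers $\xi^n$, $n\in\NN$, are dense in $\TT$
(see~\cite[Chapter~III]{Cas65}, and~\cite{OW14} or~\cite[\S3.1]{Kar25} for this
formulation). Translating by $\xi^N$ shows that the powers with $n\ge N$ are
dense as well. A finite generating set of $L$ can be computed from
$\xi$~\cite{Mas88}; Appendix~\ref{app} gives an elementary proof. Hence $\TT$
is semi-algebraic, and we can compute a formula for it.

\paragraph{Growth.}
Let $X=(0,\infty)\times(0,\infty)^k$, with points written $x=(t,y)$. Define a
map $\sigma\colon X\to X$ and a curve $u\colon(0,\infty)\to X$ by
\[
  \sigma(t,y)=(t+1,\rho y),\qquad u(t)=(t,\rho_1^t,\ldots,\rho_k^t),
\]
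so that $\sigma(u(t))=u(t+1)$. The map $\sigma$ is semi-algebraic. The curve
$u$ is $\theoexp$-definable, and its values at integers have algebraic
coordinates.

\begin{lemma}
\label{lem:phi}
One can compute a semi-algebraic map $\Phi\colon X\times\TT\to\RR^d$ such that
\begin{align}
  A\,\Phi(x,z)&=\Phi(\sigma(x),\xi z)
     &&\text{for all } x\in X,\ z\in\TT, \label{eq:step}\\
  A^ns&=\Phi(u(n),\xi^n)
     &&\text{for all integers } n\ge d. \label{eq:orbit}
\end{align}
\end{lemma}

\begin{proof}
Put $B_i=\lambda_i^{-1}A-\mathrm{Id}$. Splitting $\CC^d$ into generalised
eigenspaces, compute vectors $s_i$ with algebraic entries such that
$s=s_0+s_1+\cdots+s_k$, $A^ds_0=0$, and $B_i^ds_i=0$ for $i\ge1$. Define
\[
  q_i(t)=\sum_{j=0}^{d-1}\binom{t}{j}B_i^js_i,
  \qquad
  \Phi((t,y),z)=\operatorname{Re}\sum_{i=1}^k y_iz_i\,q_i(t).
\]
Here $\binom tj$ is a polynomial in $t$, so $\Phi$ is semi-algebraic. Since
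$A=\lambda_i(\mathrm{Id}+B_i)$, Pascal's identity gives
$Aq_i(t)=\lambda_iq_i(t+1)$. The real matrix $A$ commutes with taking real
parts, and~\eqref{eq:step} follows. As $q_i(0)=s_i$, we also get
$A^ns=\sum_{i=1}^k\lambda_i^nq_i(n)$ for $n\ge d$. This vector is real, which
gives~\eqref{eq:orbit}.
\end{proof}

\section{Constructing Invariants from Traps}
\label{sec:traps}

We build invariants for $A$ from subsets of $X$ that are stable under $\sigma$.

\begin{definition}
For an integer $N\ge d$, an \emph{$N$-trap} is a set $V\subseteq X$ with
$u(N)\in V$ and $\sigma(V)\subseteq V$. To such a set we associate
\[
  \Inv(N,V)=\{A^ns\mid 0\le n<N\}\ \cup\ \Phi(V\times\TT).
\]
\end{definition}

The set $\Phi(V\times\TT)$ is stable under $A$ by~\eqref{eq:step} and contains
$A^Ns$ by~\eqref{eq:orbit}. Thus $\Inv(N,V)$ is an invariant, and it is
$\theo$-definable whenever $V$ is. The next theorem supplies all the traps we
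need.

\begin{theorem}
\label{thm:trap}
Let $\theo$ be $\theoreals$ or $\theoexp$, and let $U\subseteq X$ be
$\theo$-definable. For some $N$ there is an $\theo$-definable $N$-trap that is
either contained in $U$ or disjoint from $U$.
\end{theorem}

\begin{proof}
Suppose $\theo=\theoexp$. By o-minimality, $\{t>0\mid u(t)\in U\}$ either
contains or misses $[N,\infty)$ for some integer $N\ge d$. Take the trap
$u([N,\infty))$.

Now suppose $\theo=\theoreals$. By (F1), membership in $U$ is determined by the
signs of finitely many polynomials in $(t,y)$. Define the \emph{rate} of a
monomial $t^by^a$ to be the pair $(\rho^a,b)$, and order rates
lexicographically. Let $Q$ be the finite set of quotients $m/m'$, where $m$ and
$m'$ are monomials of our polynomials and the rate of $m$ is at most that of
$m'$. For integers $N\ge d$ put
\begin{equation}
\label{eq:VN}
  V_N=\{(t,y)\in X \mid t\ge N \text{ and }
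          h(t,y)\le h(u(N)) \text{ for all } h\in Q\}.
\end{equation}
This set contains $u(N)$, and it is semi-algebraic because the numbers
$h(u(N))$ are algebraic. It suffices to show that, for large $N$, it is stable
under $\sigma$ and each of our polynomials has constant sign on it.

\emph{Stability.} Write $h\in Q$ as $t^by^a$, with $b\in\ZZ$ and $a\in\ZZ^k$,
and put $\mu=\rho^a$. Then
\[
  h(\sigma(t,y))=(1+1/t)^b\mu\cdot h(t,y),\qquad h(u(N))=N^b\mu^N .
\]
By the choice of $Q$, either $\mu<1$, or $\mu=1$ and $b\le0$. In both cases
$(1+1/t)^b\mu\le1$ for all large $t$. As $Q$ is finite,
$\sigma(V_N)\subseteq V_N$ for all large $N$.

\emph{Signs.} Let $p$ be one of our polynomials. If two of its monomials $m,m'$
have the same rate, then $m/m'$ and $m'/m$ both lie in $Q$ and equal $1$ at
$u(N)$. So $m=m'$ on every $V_N$. Collecting such terms, we find that $p$
agrees on every $V_N$ with one fixed sum $c_1m_1+\cdots+c_rm_r$, in which the
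$c_j$ are non-zero and the monomials $m_j$ have strictly decreasing rates. If
$r=0$, then $p$ vanishes on $V_N$. Otherwise, throughout $V_N$,
\[
  \Bigl|\frac{p}{m_1}-c_1\Bigr|
  \ \le\ \sum_{j=2}^r|c_j|\,\frac{m_j}{m_1}
  \ \le\ \sum_{j=2}^r|c_j|\,\frac{m_j(u(N))}{m_1(u(N))}.
\]
Each quotient on the right has the form $N^b\mu^N$ with $\mu<1$, or with
$\mu=1$ and $b<0$, and so tends to $0$ as $N\to\infty$. Hence, for all large
$N$, the polynomial $p$ has the sign of $c_1$ throughout $V_N$.
\end{proof}

\section{Every O-Minimal Invariant Absorbs the Torus}
\label{sec:cone}

The invariants above use all of $\TT$, although the orbit visits only the
points $\xi^n$. We now show that nothing is lost by this. In the terminology
of~\cite{ACOW22}, the following theorem says that o-minimal invariants contain
trajectory cones.

\begin{theorem}
\label{thm:cone}
For every o-minimal invariant $\Inv$ there is an $M$ such that
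$\Phi(u(t),z)\in\Inv$ for all real $t\ge M$ and all $z\in\TT$.
\end{theorem}

\begin{proof}
Work in an o-minimal expansion of $\theoexp$ that defines $\Inv$. For integers
$N\ge d$, consider the definable sets
\begin{align*}
  G_N&=\{z\in\TT\mid \Phi(u(t),z)\in\Inv \text{ for all real } t\ge N\},\\
  H_N&=\{z\in\TT\mid \Phi(u(t),z)\notin\Inv \text{ for all real } t\ge N\}.
\end{align*}
For each $z$, the set $\{t>0\mid\Phi(u(t),z)\in\Inv\}$ is a finite union of
points and intervals. So the sets $G_N$ and $H_N$ together cover $\TT$, and by
Lemma~\ref{lem:baire} one of them contains a non-empty open subset $O$ of
$\TT$. It cannot be an $H_N$: by~\eqref{eq:orbit}, $H_N$ misses the dense set
$\{\xi^n\mid n\ge N\}$. Hence $O\subseteq G_N$ for some $N$.

By~\eqref{eq:step} we have $\Phi(u(t+j),\xi^jz)=A^j\Phi(u(t),z)$, and therefore
$\xi^jO\subseteq G_{N+j}$ for all $j\in\NN$. The open sets $\xi^jO$ cover
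$\TT$, because for each $z\in\TT$ the open set $zO^{-1}$ contains some $\xi^j$.
By compactness, those with $j\le r$ suffice, for some $r$. Since the sets $G_N$
increase with $N$, we conclude that $G_{N+r}=\TT$.
\end{proof}

\section{Deciding Whether an Invariant Exists}
\label{sec:decide}

One algorithm now gives both parts of the main theorem.

\begin{theorem}[Almagor, Chistikov, Ouaknine, and Worrell]
\label{thm:main}
Consider the problem of determining, from $A\in\QQ^{d\times d}$, $s\in\QQ^d$,
and $F\subseteq\RR^d$, whether some o-minimal invariant avoids $F$.
\begin{enumerate}
\item[(a)] For semi-algebraic $F$ the problem is decidable. When the answer is
  yes, a semi-algebraic invariant avoiding $F$ can be computed.
\item[(b)] Assume Schanuel's conjecture. For $\theoexp$-definable $F$ the
  problem is decidable. When the answer is yes, an $\theoexp$-definable
  invariant avoiding $F$ can be computed.
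\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theo=\theoreals$ in case (a) and $\theo=\theoexp$ in case (b). By (F1)
and (F2), the theory of $\theo$ is decidable. Compute a formula of $\theo$ for
\[
  U=\{x\in X\mid \Phi(x,z)\notin F \text{ for all } z\in\TT\}.
\]
Enumerate the pairs consisting of an integer $N\ge d$ and a formula of $\theo$,
until the formula defines an $N$-trap $V$ with $V\subseteq U$ or
$V\cap U=\emptyset$. For each pair, these conditions are sentences of $\theo$
and can be tested. The search ends by Theorem~\ref{thm:trap}. There are three
possible outcomes, and we can test which one occurs.
\begin{enumerate}
\item $V\cap U=\emptyset$. For every integer $n\ge N$ we have $u(n)\in V$, so
  $\Phi(u(n),z_n)\in F$ for some $z_n\in\TT$. By Theorem~\ref{thm:cone}, each
  o-minimal invariant contains these points for large $n$. Answer no.
\item $V\subseteq U$, and $A^ns\in F$ for some $n<N$. Every invariant contains
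  this point. Answer no.
\item $V\subseteq U$, and $A^ns\notin F$ for all $n<N$. Then $\Inv(N,V)$ is an
  $\theo$-definable, hence o-minimal, invariant that avoids $F$. Answer yes and
  return it. \qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The search need not run through all formulas. By the proof of
Theorem~\ref{thm:trap}, it is enough to try one set for each $N$: the set $V_N$
in case (a), and $u([N,\infty))$ in case (b). Ordering the rates in order to
write down $V_N$ requires only comparisons of real algebraic numbers.
\end{remark}

\begin{remark}
Schanuel's conjecture enters only through the decidability of the theory of
$\theoexp$, and part (b) needs that much. Indeed, a sentence $\psi$ is false
exactly when some o-minimal invariant avoids $\{x\in\RR^d\mid\psi\}$.
\end{remark}

\appendix
\section{Computing the Multiplicative Relations}
\label{app}

Like~\cite{ACOW22}, Section~\ref{sec:param} cites Masser~\cite{Mas88} for the
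computability of $L$. Since we need no particular bound, the pigeonhole
principle is enough. Bounds of this kind are classical (see,
e.g.,~\cite{PL77}), and we claim no novelty for the argument. Below,
$\|\cdot\|$ is the maximum norm.

\begin{lemma}
From $\xi$ one can compute an integer $R$ such that $L$ is generated by its
elements of norm at most $R$. Generators of $L$ can therefore be found by a
finite search.
\end{lemma}

\begin{proof}
Compute a positive integer $c$ such that, for each $i$, the number $c/\xi_i$ is
an algebraic integer and all conjugates of $1/\xi_i$ have modulus at most $c$.
Let $S$ be the set of algebraic integers in $\QQ(\xi_1,\ldots,\xi_k)$ whose
conjugates all have modulus at most $c^{2k}$. The degrees and coefficients of
their minimal polynomials are effectively bounded, so we can compute an integer
$R\ge|S|$.

Let $v\in L$ have norm $n>R$. By induction, it suffices to write $v$ as a sum
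of two elements of $L$ of smaller norm. For $0\le j<n$, divide coordinatewise
to get $jv=nw_j+r_j$, with $w_j\in\ZZ^k$ and $r_j\in\{0,\ldots,n-1\}^k$. Since
$\xi^v=1$,
\[
  \bigl(c^k\xi^{w_j}\bigr)^n=\prod_{i=1}^k c^{\,n-r_{j,i}}\,(c/\xi_i)^{r_{j,i}} .
\]
The right-hand side is an algebraic integer whose conjugates have modulus at
most $c^{2kn}$. Hence $c^k\xi^{w_j}\in S$. As $n>|S|$, there are indices $j<l$
with $w:=w_l-w_j\in L$. The integer vectors $w$ and $v-w$ lie at distance less
than $1$ from $\frac{l-j}{n}v$ and $\frac{n-l+j}{n}v$, respectively. Therefore
$\|w\|\le l-j<n$ and $\|v-w\|\le n-l+j<n$.
\end{proof}

\end{document}
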